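\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\bmu}{\boldsymbol\mu}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
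\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Ring class eigenspaces via split primes]{Ring class eigenspaces of elliptic curves over global function fields via split Kolyvagin primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a non-isotrivial elliptic curve over a global function field of odd characteristic, and let $\chi$ be a complex ring class character. A theorem of Vigni says that the $\chi$-eigenspace of the Mordell-Weil group is a line whenever the $\chi$-component of the Drinfeld-Heegner point does not vanish. We give a short proof of this theorem and of its refinement for Selmer groups. We form Kolyvagin's classes at split primes with unipotent Frobenius. The reciprocity law then becomes an identity between quadratic polynomials, and the theorem follows by unique factorization.
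\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global function field of characteristic $p>2$ with field of constants $\F_q$, and let $E_{/F}$ be a non-isotrivial elliptic curve with split multiplicative reduction at a place $\infty$. Write $A$ for the ring of functions in $F$ with no pole away from $\infty$, and $\fn\infty$ for the conductor of $E$. Let $K/F$ be a quadratic extension in which $\infty$ is inert and every prime factor of $\fn$ splits. In the integral closure $\cO_K$ of $A$ in $K$, fix an ideal $\cN$ with $\cO_K/\cN\cong A/\fn$.

To a nonzero ideal $\ff$ of $A$ prime to $\fn$ are attached the order $\cO_\ff:=A+\ff\cO_K$, its invertible ideal $\cN_\ff:=\cN\cap\cO_\ff$, and the ring class field $H_\ff$, for which $\Gal(H_\ff/K)\cong\Pic(\cO_\ff)$. The inclusion of lattices $\cO_\ff\subset\cN_\ff^{-1}$ defines an $H_\ff$-rational point $x_\ff$ of the Drinfeld modular curve $X_0(\fn)$. Fix a modular parametrization
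\[ \pi_E:X_0(\fn)\longrightarrow E \]
over $F$ (see \cite{gr}), normalized as usual so that the cusps go to torsion points.\footnote{By \cite{ge}, it is enough that one cusp go to the origin. The normalization rules out translating $\pi_E$ by a point of infinite order, and it is implicit in the trace relation of \cite[Proposition 4.2]{v}.} The Drinfeld-Heegner point of conductor $\ff$ is $\alpha_\ff:=\pi_E(x_\ff)\in E(H_\ff)$.

Now fix a conductor $\fc$ prime to $\fn$ and put $H:=H_\fc$, $\alpha:=\alpha_\fc$ and $G:=\Gal(H/K)$. For a character $\chi:G\to\C^\times$ set
\[ e_\chi:=\frac1{|G|}\sum_{\gamma\in G}\chi(\gamma)^{-1}\gamma,\qquad E(H)^\chi:=e_\chi\bigl(E(H)\otimes\C\bigr),\qquad\alpha_\chi:=e_\chi\alpha. \]
The purpose of this note is to give a simple proof of the following result, which is \cite[Theorem 1.1]{v}.

\begin{thm}[Vigni]\label{main-thm}
The space $E(H)^\chi$ is one-dimensional whenever $\alpha_\chi\neq0$.
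\end{thm}

Over $\Q$, the corresponding statement is due to Kolyvagin for the trivial character (\cite{k}, \cite{g}) and to Bertolini and Darmon in general (\cite{bd}); Nekov\'a\v r extended it to Shimura curves (\cite{n}). Over function fields the trivial character was treated by Brown (\cite{b}). All these proofs, like Vigni's, use auxiliary primes that are inert in $K$ and whose Frobenius acts on $E[\ell]$ as a complex conjugation would. There is also an analytic route, which combines Tate's upper bound for the rank with the Gross-Zagier-Zhang formula of Qiu (\cite{q}); there the work lies in the proof of the formula.

We use primes that split completely in $H$ and whose Frobenius acts on $E[\ell]$ as $\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$. Localization at such a prime is a linear form on the Selmer group, and every linear form arises in this way. As a result, the reciprocity laws for all these primes amount to a single identity in the symmetric square of $H^1(H,E[\ell])$, namely
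\[ \sum_{\gamma\in\Gal(H/F)}\eta(\gamma)\,(\gamma\xi)\cdot(\gamma s)=0. \]
Here $\eta$ is the quadratic character of $K/F$, $\xi$ is a Kolyvagin class, and $s$ is a Selmer class that vanishes locally at the primes used to define $\xi$. Two applications of this identity prove the theorem.

Several parts of the earlier argument become unnecessary. We need no substitute for complex conjugation on $E[\ell]$, and hence no linear disjointness statement and no density argument beyond Dirichlet's theorem to find $\ell$. We do not use the Atkin-Lehner involution, the sign of the functional equation, Tate's local duality theorem or the dual Selmer group. Nor do we separate the cases $\chi=\bar\chi$ and $\chi\neq\bar\chi$. Apart from textbook material, the inputs are Igusa's theorem, complex multiplication for Drinfeld modules and the Eichler-Shimura congruence, each of which is stated where it is used. No result of \cite{v} is assumed. The statements of \cite{v} on Selmer and Shafarevich-Tate groups are recovered in Corollaries \ref{sel-cor} and \ref{K-cor}.

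The derivative classes, the use of reciprocity and the passage from one auxiliary prime to two are Kolyvagin's. The idea that split primes suffice in the anticyclotomic setting is due to Jetchev, Nekov\'a\v r and Skinner, whose theory over number fields is the closest in method to this note. We know it only through accounts of its results, such as those in \cite{acr} and \cite{gs}. The choice of a Frobenius with one-dimensional coinvariants comes from the general theory of Euler systems (\cite{r}, \cite{mr}). Derivatives of Heegner points at split primes also occur in \cite{d} and, for a different purpose, in \cite[\S1.2.3]{bt}. What we have not found in the literature is the formulation in the symmetric square and the deduction by factorization.

\medskip

\noindent\emph{Notation and conventions.} Algebraic extensions of $F$ are taken inside an algebraic closure $\bar F$. We write $G_L$ for the absolute Galois group of $L$ and $\Kab$ for the maximal abelian extension of $K$. We put $\cG:=\Gal(H/F)$ and regard $\eta$ as a character of $G_F$ or of $\cG$. For a prime $z\nmid\fn$ of $A$ we let $\kappa(z):=A/z$ and $q_z:=|\kappa(z)|$, and we define $a_z$ by $|E(\kappa(z))|=q_z+1-a_z$. Frobenius elements are arithmetic.

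Multiplying $\pi_E$ by a positive integer does not affect Theorem \ref{main-thm} or the two corollaries, so we assume that $\pi_E$ sends every cusp to $0$. As in \cite{v}, the field of constants of $K$ is taken to be $\F_q$; this assumption is removed in Section \ref{final-sec}.

\section{Galois action on $E[\ell]$ and first reductions}

\subsection{The prime $\ell$}\label{ell-subsec}

We use Igusa's theorem (\cite{i}; see also \cite[\S7.2]{b}) in the following form.

\begin{thm}[Igusa]
For almost all primes $\ell$, the image of $G_F$ in $GL(E[\ell])$ contains $SL(E[\ell])$.
\end{thm}

Thus all but finitely many primes $\ell$ satisfy the following conditions:
\begin{itemize}
\item[1.] $\ell\geq5$ and $\ell\nmid p|G|$;
\item[2.] the image of $G_F$ in $GL(E[\ell])$ contains $SL(E[\ell])$;
\item[3.] at every place of $H$, the geometric component group of the N\'eron model of $E_{/H}$ has order prime to $\ell$.
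\end{itemize}
Let $\ell$ be such a prime and put $V:=E[\ell]$. The group $SL(V)$ is perfect and $\Kab/F$ is a solvable Galois extension, so \emph{the image of $G_{\Kab}$ still contains $SL(V)$}. In particular $E(\Kab)[\ell]=0$.

Let $v$ be a place of $H$ and $H_v^{\mathrm{nr}}$ the maximal unramified extension of the completion at $v$. By conditions 1 and 3, multiplication by $\ell$ on the N\'eron model at $v$ is \'etale and surjective. Hensel's lemma then shows that \emph{$E(H_v^{\mathrm{nr}})$ is $\ell$-divisible}. The Selmer group $\Sel_\ell(E/H)\subset H^1(H,V)$ consists of the classes that come from a local point at every place. Hence \emph{Selmer classes are everywhere unramified}, that is, they vanish on all inertia groups.

\subsection{The statement modulo $\ell$}

Let $\delta:E(H)/\ell E(H)\hookrightarrow\Sel_\ell(E/H)$ be the Kummer map. For a character $\theta:G\to\F_\ell^\times$ we define $e_\theta\in\F_\ell[G]$ and $\theta$-eigenspaces as we did for $\chi$. In Section \ref{proof-sec} we shall prove

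\begin{thm}\label{mod-thm}
If $\ell$ satisfies conditions $1$--$3$ and $e_{\theta^{-1}}\delta(\alpha)\neq0$, then $\dim_{\F_\ell}\Sel_\ell(E/H)^\theta\leq1$.
\end{thm}

\begin{proof}[Deduction of Theorem \ref{main-thm}]
Let $R\subset\C$ be the ring generated by $1/|G|$ and the values of $\chi$. The $R$-module $\Lambda:=E(H)\otimes R$ is finitely generated. Neither $e_\chi\alpha$ nor its complex conjugate $e_{\chi^{-1}}\alpha$ is torsion in $\Lambda$, so both are nonzero modulo almost all maximal ideals of $R$. Take a sufficiently large prime $\ell$ congruent to $1$ modulo the order of $\chi$, a maximal ideal $\lambda$ of $R$ above $\ell$, and $\theta:=\chi\bmod\lambda$. Then $R/\lambda=\F_\ell$ and $\Lambda/\lambda\Lambda=E(H)/\ell E(H)$, so Theorem \ref{mod-thm} applies and gives
\[ 1\leq\dim_\C E(H)^\chi=\rank_R e_\chi\Lambda\leq\dim_{\F_\ell}\bigl(E(H)/\ell E(H)\bigr)^\theta\leq\dim_{\F_\ell}\Sel_\ell(E/H)^\theta\leq1.\qedhere \]
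\end{proof}

All these inequalities are equalities. Since the cokernel of $\delta$ is the $\ell$-torsion of the Shafarevich-Tate group $\Sha(E/H)$, we also obtain

\begin{cor}\label{sel-cor}
Suppose that $\alpha_\chi\neq0$. For almost all primes $\ell$ congruent to $1$ modulo the order of $\chi$, and for $\theta$ as above, $\Sel_\ell(E/H)^\theta$ is the line spanned by $e_\theta\delta(\alpha)$, and the $\theta$-part of $\Sha(E/H)[\ell^\infty]$ is zero.
\end{cor}

\subsection{Unipotent primes}

Fix a basis $b_1,b_2$ of $V$ and define $u\in SL(V)$ by $ub_1=b_1$ and $ub_2=b_1+b_2$. An element $g\in G_H$ that acts on $V$ as $u$ determines a linear form $f_g$ on $H^1(H,V)$ by the rule
\[ (u-1)\,c(g)=f_g(c)\,b_1. \]
In other words, $f_g(c)$ is the $b_2$-coordinate of $c(g)$. It does not depend on the cocycle representing $c$, because $(u-1)^2=0$.

Fix a finite set $\Sigma$ of places of $F$, containing $\infty$ and the divisors of $\fn\fc$, outside which $\pi_E$ extends to a morphism between smooth proper models.

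\begin{dfn}
A \emph{unipotent prime} is a prime $z\notin\Sigma$ of $F$ that splits completely in $H$, together with a place $\bar z$ of $\bar F$ above $z$ and a Frobenius element $g_z\in G_H$ at $\bar z$ that acts on $V$ as $u$. We write $f_z:=f_{g_z}$.
\end{dfn}

The determinant and trace of $u$ show that a unipotent prime satisfies
\begin{equation}\label{cong-eq}
q_z\equiv1,\qquad a_z\equiv2\pmod\ell.
\end{equation}
The next lemma is a case of the usual argument for choosing Kolyvagin primes (cf.\ \cite[\S3.6]{mr}).

\begin{lem}\label{cheb-lem}
Let $f$ be a linear form on a finite-dimensional subspace $W$ of $H^1(H,V)$, and let $L$ be a ring class field of $K$ containing $H$. There are infinitely many unipotent primes $z$ that split completely in $L$ and satisfy $f_z|_W=f$.
\end{lem}

\begin{proof}
Choose $g,\iota\in G_{\Kab}$ acting on $V$ as $u$ and $-1$, and put $\Delta:=G_{\Kab(V)}$. For $h\in\Delta$ we have $c(hg)=c(h)+c(g)$, so $h\mapsto(f_{hg}-f_g)|_W$ is a homomorphism from $\Delta$ to the dual of $W$. We claim that it is surjective.

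If it is not, some nonzero $c\in W$ satisfies $c(\Delta)\subset\F_\ell b_1$. The group $c(\Delta)$ is stable under $G_H$, hence under $SL(V)$, so it is zero and $c$ is a cocycle on $G_H/\Delta$. In this quotient $\iota$ is central, since its commutators act trivially on both $\Kab$ and $V$. Expanding $c(\iota h)=c(h\iota)$ gives $2c(h)=(1-h)c(\iota)$ for all $h\in G_H$. Thus $c$ is a coboundary, a contradiction.

So $f_{hg}|_W=f$ for some $h\in\Delta$. Take a finite Galois extension of $F$ that contains $L(V)$ and through which cocycles representing a basis of $W$ factor. By \v Cebotarev's theorem, infinitely many primes have a Frobenius element that agrees with $hg$ on this extension. As $hg$ fixes $L$, the lemma follows.
\end{proof}

\section{Heegner points and Kolyvagin classes at split primes}

From now on $\fd$ denotes a product, possibly empty, of distinct unipotent primes. For each unipotent prime $z$, choose an element $\sigma_z$ of the inertia group at $\bar z$ that topologically generates its tame quotient.

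Since $\cO_K^\times=\F_q^\times$, class field theory identifies $\Gal(H_\ff/H_{(1)})$ with $(\cO_K/\ff\cO_K)^\times/(A/\ff)^\times$. This group is a product over the primes dividing $\ff$, and the inertia groups above each prime lie in the corresponding factor. For a split prime $z$ exactly dividing $\ff$, the factor is $(\kappa(z)^\times\times\kappa(z)^\times)/\kappa(z)^\times$. It equals the inertia group at either prime above $z$, and $\Gal(K/F)$ inverts it by exchanging the coordinates. Consequently:
\begin{itemize}
\item[(R1)] the extension $H_{\fc\fd}/H$ is unramified outside $\fd$, and its Galois group is generated by the $\sigma_z$ with $z\mid\fd$;
\item[(R2)] for $z\nmid\fd$, the group $\Gal(H_{\fc\fd z}/H_{\fc\fd})$ is cyclic of order $q_z-1$ with generator $\sigma_z$, and $\gamma\sigma_z\gamma^{-1}=\sigma_z^{\eta(\gamma)}$ on $H_{\fc\fd z}$ for all $\gamma\in G_F$.
\end{itemize}
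In the commutative ring $\Z[\Gal(\Kab/K)]$ put
\[ \Tr_z:=\sum_{i=0}^{q_z-2}\sigma_z^i,\qquad D_z:=\sum_{i=0}^{q_z-2}i\sigma_z^i,\qquad D_\fd:=\prod_{z\mid\fd}D_z. \]
As operators on $E(H_{\fc\fd z})$ they satisfy
\begin{equation}\label{der-eq}
(\sigma_z-1)D_z=(q_z-1)-\Tr_z.
\end{equation}

\subsection{Trace and congruence relations}

We quote two facts about $X_0(\fn)$. In the second, $T_z$ is the Hecke correspondence, a tilde denotes reduction at any given place of $\bar F$ above $z$, and $\phi$ is the $q_z$-power Frobenius on geometric points of the special fibre.
\begin{itemize}
\item[(CM)] The Artin symbol of an invertible $\cO_\ff$-ideal $\fa$ sends $x_\ff$ to the point defined by $\fa^{-1}\subset\fa^{-1}\cN_\ff^{-1}$ (\cite[\S8]{h}, \cite[\S2.5 and Ch.~4]{b}).
\item[(ES)] If $z\notin\Sigma$ is a principal prime of $A$ and $x\in X_0(\fn)(\bar F)$, then the divisor $T_zx$ reduces to $(\phi\tilde x)+q_z(\phi^{-1}\tilde x)$ (\cite[Theorem 4.5.7]{b}).
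\end{itemize}
A unipotent prime is principal. Indeed, it splits completely in $H_{(1)}$, so it is the norm of a principal ideal of $\cO_K$.

\begin{pro}\label{euler-pro}
Put $\ff:=\fc\fd$ and let $z\nmid\fd$ be a unipotent prime. Let $\rho,\rho'\in\Gal(H_\ff/H)$ be the inverses of the Artin symbols of the two primes of $K$ above $z$.
\begin{itemize}
\item[1.] We have $\Tr_z\alpha_{\ff z}=(a_z-\rho-\rho')\alpha_\ff$.
\item[2.] If $z$ splits completely in $H_\ff$, then $\alpha_{\ff z}$ and $\alpha_\ff$ have the same reduction at every place above $z$.
\end{itemize}
\end{pro}

\begin{proof}
The points of $T_zx_\ff$ correspond to the sublattices of $\cO_\ff$ that lift the $q_z+1$ lines in $\cO_\ff/z\cO_\ff=\kappa(z)\times\kappa(z)$. The two axes give the two primes of $\cO_\ff$ above $z$. The other lines are the translates of the diagonal by units; they give invertible $\cO_{\ff z}$-ideals representing the kernel of $\Pic(\cO_{\ff z})\to\Pic(\cO_\ff)$. By (CM), there is an equality of divisors
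\begin{equation}\label{hecke-eq}
T_zx_\ff=(\rho x_\ff)+(\rho'x_\ff)+\Tr_z(x_{\ff z}).
\end{equation}
Extend $\pi_E$ additively to divisors and consider the morphism $x\mapsto\pi_E(T_zx)-a_z\pi_E(x)$. All its values reduce to $0$, by (ES) and the relation $\phi+q_z\phi^{-1}=a_z$ on $\tilde E$. It therefore maps no geometric component of $X_0(\fn)$ onto $E$, and is constant on each. Every component contains a cusp and $T_z$ preserves the cusps, so the morphism is zero. Applying $\pi_E$ to \eqref{hecke-eq} now gives part 1.

If $z$ splits completely in $H_\ff$, then $\phi$ fixes $\tilde x_\ff$. By (ES), every point of $T_zx_\ff$ then reduces to $\tilde x_\ff$. One of these points is $x_{\ff z}$, which proves part 2.
\end{proof}

\subsection{The classes $\xi(\fd)$}

Let $P\in E(\Kab)$ be a point whose class modulo $\ell E(\Kab)$ is fixed by $G_H$, and choose $B$ with $\ell B=P$. Following McCallum (see \cite[\S4]{g}), let $\delta(P)\in H^1(H,V)$ be the class of the cocycle
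\begin{equation}\label{cocycle-eq}
h\longmapsto(h-1)B-\frac{(h-1)P}{\ell}.
\end{equation}
The division is performed in $E(\Kab)$, where it is unique. This defines a $\cG$-equivariant homomorphism
\[ \delta:\bigl(E(\Kab)/\ell E(\Kab)\bigr)^{G_H}\longrightarrow H^1(H,V) \]
which extends the Kummer map.

The point $P_\fd:=D_\fd\alpha_{\fc\fd}$ is fixed by $G_H$ modulo $\ell$. To see this, argue by induction on the number of prime factors of $\fd$. For $z\mid\fd$, formulas \eqref{cong-eq} and \eqref{der-eq} and Proposition \ref{euler-pro} give
\[ (\sigma_z-1)P_\fd\equiv-(a_z-\rho-\rho')P_{\fd/z}\equiv-(a_z-2)P_{\fd/z}\equiv0\pmod{\ell E(\Kab)}, \]
and this suffices by (R1). We may therefore define the \emph{Kolyvagin class}
\[ \xi(\fd):=\delta(P_\fd)\in H^1(H,V). \]
In particular $\xi(1)=\delta(\alpha)$.

\subsection{Ramification of the classes $\xi(\fd)$}

Since $\sigma_z$ acts trivially on $V$, every class $c\in H^1(H,V)$ has a well-defined value $c(\sigma_z)\in V$.

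\begin{pro}\label{ram-pro}
\begin{itemize}
\item[1.] The class $\xi(\fd)$ is unramified at every place $v\nmid\fd$.
\item[2.] If $z\nmid\fd$ is a unipotent prime that splits completely in $H_{\fc\fd}$, then for all $\gamma\in\cG$
\[ \bigl(\gamma\xi(\fd z)\bigr)(\sigma_z)=\eta(\gamma)\,f_z\bigl(\gamma\xi(\fd)\bigr)\,b_1. \]
\end{itemize}
\end{pro}

\begin{proof}
1. By (R1), the point $P_\fd$ lies in the $\ell$-divisible group $E(H_v^{\mathrm{nr}})$. If $B$ is taken in this group, the cocycle \eqref{cocycle-eq} vanishes on inertia.

2. Lift $\gamma$ to $G_F$ and put $Y:=\gamma P_\fd$ and $Y':=\gamma D_\fd\alpha_{\fc\fd z}$. Proposition \ref{euler-pro}, in which now $\rho=\rho'=1$, shows that $\Tr_zY'=(a_z-2)Y$ and that $Y'$ and $Y$ have the same reduction at $\bar z$. By (R2) and \eqref{cong-eq} we have $\gamma D_z\equiv\eta(\gamma)D_z\gamma$ modulo $\ell$ on $E(H_{\fc\fd z})$. Hence
\[ \gamma\xi(\fd z)=\eta(\gamma)\,\delta(D_zY'),\qquad\gamma\xi(\fd)=\delta(Y). \]
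Evaluate the cocycle \eqref{cocycle-eq} of $D_zY'$ at $\sigma_z$ and reduce at $\bar z$. The first term disappears, because inertia acts trivially on reductions. By \eqref{der-eq}, if $\ell B=Y$, what remains is
\[ -\frac{q_z-1}{\ell}\,\tilde Y'+\frac{a_z-2}{\ell}\,\tilde Y=(a_z-q_z-1)\tilde B=(1-q_z\phi^{-1})(\phi-1)\tilde B. \]
Identify $V$ with $\tilde E[\ell]$ by reduction. Since $g_z$ fixes $Y$, the point $(\phi-1)\tilde B$ is the value at $g_z$ of the cocycle of $Y$. Moreover, $1-q_z\phi^{-1}$ acts on $V$ as $1-u^{-1}=u-1$. Thus $\delta(D_zY')(\sigma_z)=f_z(\delta(Y))\,b_1$, as required.
\end{proof}

\section{Reciprocity as a quadratic identity}

The Weil pairing $\langle\,,\rangle:V\times V\to\bmu_\ell$ gives a $\cG$-equivariant cup product on $H^1(H,V)$ with values in $H^2(H,\bmu_\ell)=\mathrm{Br}(H)[\ell]$. We view the local invariants $\inv_v$ on this group as taking values in $\F_\ell$. The reciprocity law says that they sum to zero.

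\subsection{The local terms}

The following lemma is the familiar computation of a tame symbol.

\begin{lem}\label{local-lem}
Let $v$ be a place of $H$ and let $s,c\in H^1(H,V)$, with $s$ unramified at $v$.
\begin{itemize}
\item[1.] If $c$ is also unramified at $v$, then $\inv_v(s\cup c)=0$.
\item[2.] Suppose that $v$ lies below $\bar z$ for a unipotent prime $z$, and that $c(\sigma_z)=tb_1$. Then $\inv_v(s\cup c)=\nu\,t\,f_z(s)$, where $\nu\in\F_\ell^\times$ does not depend on $s$ or $c$.
\end{itemize}
\end{lem}

\begin{proof}
Let $I_v\subset G_v$ be the inertia and decomposition groups. Both $I_v$ and $G_v/I_v\cong\hat\Z$ have $\ell$-cohomological dimension one. In part 1, the local cup product is inflated from $H^2(G_v/I_v,\bmu_\ell)=0$.

In part 2, the Hochschild-Serre spectral sequence gives the first of the isomorphisms
\[ H^2(G_v,\bmu_\ell)\cong H^1\bigl(G_v/I_v,\Hom(I_v,\bmu_\ell)\bigr)\cong\bmu_\ell. \]
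The second is evaluation at $g_z$ and then at $\sigma_z$, the action on $\Hom(I_v,\bmu_\ell)$ being trivial. The spectral sequence is multiplicative, so up to a fixed sign $s\cup c$ goes to the product of $s\in H^1(G_v/I_v,V)$ and $c|_{I_v}\in\Hom(I_v,V)^{G_v}$. The image of this product in $\bmu_\ell$ is
\[ \langle s(g_z),c(\sigma_z)\rangle=\langle b_2,b_1\rangle^{tf_z(s)}. \]
The claim follows, since $\langle b_2,b_1\rangle\neq1$ and $\inv_v:H^2(G_v,\bmu_\ell)\to\F_\ell$ is an isomorphism.
\end{proof}

\subsection{The global relation}

A dot will denote multiplication in the symmetric algebra $\Sym H^1(H,V)$. This is a polynomial ring over $\F_\ell$, on which $\cG$ acts by ring automorphisms.

\begin{pro}\label{key-pro}
Let $s\in\Sel_\ell(E/H)$ have trivial localization at every place dividing $\fd$. Then
\begin{equation}\label{key-eq}
\sum_{\gamma\in\cG}\eta(\gamma)\,\bigl(\gamma\xi(\fd)\bigr)\cdot(\gamma s)=0.
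\end{equation}
\end{pro}

\begin{proof}
Let $W$ be the span of the conjugates of $\xi(\fd)$ and $s$. The left side of \eqref{key-eq} is a quadratic form on the dual of $W$, so it is enough to show that it vanishes at each linear form $f$ on $W$. By Lemma \ref{cheb-lem}, we have $f=f_z|_W$ for some unipotent prime $z\nmid\fd$ that splits completely in $H_{\fc\fd}$.

Apply the reciprocity law to $s\cup\xi(\fd z)$. The places dividing $\fd$ contribute nothing, by the hypothesis on $s$. The places prime to $\fd z$ contribute nothing, because both classes are unramified there. The places above $z$ are the distinct conjugates $\gamma^{-1}v$, for $\gamma\in\cG$, of the place $v$ below $\bar z$. Hence Proposition \ref{ram-pro} and Lemma \ref{local-lem} give
\begin{align*}
0&=\sum_{\gamma\in\cG}\inv_{\gamma^{-1}v}\bigl(s\cup\xi(\fd z)\bigr)=\sum_{\gamma\in\cG}\inv_v\bigl(\gamma s\cup\gamma\xi(\fd z)\bigr)\\
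&=\nu\sum_{\gamma\in\cG}\eta(\gamma)\,f\bigl(\gamma\xi(\fd)\bigr)f(\gamma s).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{mod-thm}}\label{proof-sec}

Put $\beta:=e_{\theta^{-1}}\xi(1)$, which is nonzero by hypothesis, and take any $\tau\in\cG$ outside $G$. We show that $\Sel_\ell(E/H)^\theta$ is contained in the line spanned by $\tau\beta$. Suppose that $s\in\Sel_\ell(E/H)^\theta$ does not lie on this line.

First apply \eqref{key-eq} with $\fd=1$. The terms with $\gamma\in G$ add up to $|G|\,\beta\cdot s$, so the identity reads
\[ \beta\cdot s=(\tau\beta)\cdot(\tau s). \]
As $\tau\beta$ is not proportional to $s$, unique factorization gives $\tau\beta=\epsilon^{-1}\beta$ and $\tau s=\epsilon s$ for some $\epsilon\in\F_\ell^\times$. Thus $\beta$ and $s$ are linearly independent, and $\theta$ extends to a character $\psi$ of $\cG$ such that $\cG$ acts on $s$ through $\psi$ and on $\beta$ through $\psi^{-1}$. In particular
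\begin{equation}\label{proj-eq}
\sum_{\gamma\in\cG}\psi(\gamma)\,\gamma\xi(1)=2|G|\,\beta.
\end{equation}

By Lemma \ref{cheb-lem} there is a unipotent prime $y$ with $f_y(\beta)=1$ and $f_y(s)=0$. At the place below $\bar y$, evaluation at $g_y$ identifies the unramified local classes with $V/(u-1)V$, so $s$ is locally trivial there. Being an eigenvector for $\cG$, it is locally trivial at every place above $y$. We may therefore apply \eqref{key-eq} with $\fd=y$, and we find that
\[ \beta'\cdot s=0,\qquad\text{where}\quad\beta':=\sum_{\gamma\in\cG}\eta(\gamma)\psi(\gamma)\,\gamma\xi(y). \]
A polynomial ring is a domain, so $\beta'=0$. But Proposition \ref{ram-pro} and \eqref{proj-eq} give
\[ \beta'(\sigma_y)=\sum_{\gamma\in\cG}\psi(\gamma)\,f_y\bigl(\gamma\xi(1)\bigr)\,b_1=2|G|\,b_1\neq0. \]
This contradiction proves Theorem \ref{mod-thm}, and with it Theorem \ref{main-thm}.\qed

\section{Consequences for the trivial character}

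Taking $\chi=\boldsymbol1$ recovers the results of Brown stated in \cite[Theorem 7.1 and Corollary 7.3]{v}.

\begin{cor}\label{K-cor}
Suppose that $\Tr_{H/K}\alpha$ has infinite order. Then:
\begin{itemize}
\item[1.] the rank of $E(K)$ is one;
\item[2.] for almost all $\ell$, the group $\Sel_\ell(E/K)$ has order $\ell$ and $\Sha(E/K)[\ell^\infty]=0$;
\item[3.] the group $\Sha(E/K)$ is finite, and $E_{/K}$ satisfies the conjecture of Birch and Swinnerton-Dyer.
\end{itemize}
\end{cor}

\begin{proof}
Part 1 is Theorem \ref{main-thm}, because $E(H)^{\boldsymbol1}=E(K)\otimes\C$. For $\ell\nmid|G|$, restriction embeds $\Sel_\ell(E/K)$ in $\Sel_\ell(E/H)^G$, which by Corollary \ref{sel-cor} is a line for almost all $\ell$. Since $E(K)/\ell E(K)\neq0$, part 2 follows. Kato and Trihan (\cite{kt}), completing work of Tate and Milne, proved that both assertions of part 3 hold as soon as one primary component of $\Sha(E/K)$ is finite.
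\end{proof}

\section{Closing remarks}\label{final-sec}

The proof also covers the constant extension $K=F\F_{q^2}$, which is set aside in \cite{v}. In that case $\Gal(H_\ff/H_{(1)})$ is the quotient of $(\cO_K/\ff\cO_K)^\times/(A/\ff)^\times$ by the image of $\cO_K^\times/A^\times$, a group of order $q+1$. This has two effects. First, the order of $\sigma_z$ in (R2) may be a proper divisor of $q_z-1$. With $\Tr_z$ and $D_z$ defined by the same sums, \eqref{der-eq} and \eqref{hecke-eq} remain true. Second, $H_{\fc\fd}/H$ may ramify outside $\fd$, with indices dividing $q+1$. If we add the condition $\ell\nmid q+1$ to those of \S\ref{ell-subsec}, the proof of part 1 of Proposition \ref{ram-pro} shows that $\xi(\fd)$ vanishes on a subgroup of inertia of index prime to $\ell$, and hence on inertia. (Here condition 3 should be imposed over the extensions of $H_v^{\mathrm{nr}}$ of degree dividing $q+1$, for $v\mid\fc$; it holds there automatically, since $E$ has good reduction at such $v$.) The rest of the argument is unchanged.

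Constant fields also explain why split primes are convenient in positive characteristic. When $K$ has constant field $\F_q$, its place above $\infty$ has even degree, so $H$ contains $\F_{q^2}$. So does $F(E[\ell])$, as soon as some Galois element has determinant $-1$ on $E[\ell]$. An argument with inert primes must allow for this overlap. In particular, conditions 2 and 5 in \S3.1 of the arXiv version of \cite{v} cannot hold together as they are stated. The element $u$ lies in the perfect group $SL(V)$ and is realized over $\Kab$, so the question does not arise here.

\end{document}
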